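\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Lagrangian regularity for multiscale random velocity fields}
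\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle that crosses many independent eddies responds to a rough velocity field as if the field were smoother. For steady random fields of class $C^{\alpha-}$ built from independent layers of finite range, Colombo, Hess-Childs and Rowan \cite{CHR} used this effect to construct bi-Lipschitz flows when $\alpha>1/2$. They asked whether the flow gains half a derivative over the field, and they conjectured the optimal bound on the separation of trajectories when $\alpha<1/2$. We settle both questions. First, for every $\alpha>1/2$, we prove that away from the zeros of the field the flow almost surely consists of $C^\gamma$ diffeomorphisms for all $\gamma<\alpha+1/2$. If instead the layer at scale $\ell$ is refreshed after time $\ell^\beta$, the same holds for all $\gamma<\alpha+\beta/2$, provided that this number exceeds one. Neither exponent can be raised, and $\alpha+1/2$ is the exact exponent for Gaussian fields with a power-law spectrum in dimension at least two.

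Second, for steady fields with $\alpha<1/2$, we prove that all trajectories leaving a point where the field does not vanish remain within distance $O(t^{1/(1-2\alpha)-\eps})$ of each other. Both results follow from one comparison between the flows of successive truncations of the field.
\end{abstract}

\textbf{MSC Classification (2020):} 34F05, 34A12, 37C10, 60G60, 76F25.

\tableofcontents

\section{Introduction}

Kinematic models of turbulent transport replace the solution of a fluid equation by a prescribed random velocity field $U$ with fluctuations at every length scale. One then studies the particle trajectories
\begin{equation}\label{eq:ode}
\dot X_t=U(t,X_t)\,,\qquad X_t\in\T^d\,.
\end{equation}
The roughness of the field is measured by its spatial H\"older exponent $\alpha$, with $\alpha=1/3$ corresponding to Kolmogorov's spectrum. If nothing else is known about $U$, the theory of \eqref{eq:ode} is classical. For $\alpha>1$ the flow map is of class $C^\alpha$ and in general no better. For $\alpha<1$ uniqueness can fail, and two solutions leaving the same point can separate like $t^{1/(1-\alpha)}$.

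Randomness is expected to improve both statements. Suppose that the component of $U$ at scale $\ell$ has size $\ell^\alpha$, and that a particle meets an independent sample of it after each interval of time $\ell^\beta$. In a steady field this happens with $\beta=1$, because the large scales \emph{sweep} the particle through the small ones. Other values of $\beta$ arise when the field itself is \emph{refreshed} in time. The central limit theorem suggests that this component displaces the particle by about $\ell^h t^{1/2}$, where
\begin{equation}\label{eq:h}
h:=\alpha+\frac{\beta}{2}\,.
\end{equation}
Thus $U$ should act like a field that is white in time and has spatial regularity $h$. When $h>1$, such fields generate flows of class $C^\gamma$ for all $\gamma<h$ \cite{Kunita}. When $h<1$, the displacement reaches $\ell$ at time $\ell^{2-2h}$, which suggests the separation law $t^{1/(2-2h)}$. For weak fluctuations on a single scale about a mean flow, the diffusion approximation is a theorem of Kesten and Papanicolaou \cite{KP}. For $\alpha=1/3$ and $\beta=1$, the separation law is the $t^6$ growth of the mean square distance predicted by Thomson and Devenish \cite{TD} under strong sweeping.

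With infinitely many scales present, the trajectory depends on the fluctuations that it is supposed to average. Colombo, Hess-Childs and Rowan \cite{CHR} overcame this difficulty for sums of independent fields of finite range. In the sweeping regime they proved that, for $\alpha\in(1/2,1)$, there is almost surely a unique bi-Lipschitz flow away from the zeros of $U$ \cite[Theorem 1.2]{CHR}. For $\alpha<1/2$ they gave examples of non-uniqueness, and they bounded the separation of two solutions by $t^{(1-\alpha)/(1-2\alpha)-\eps}$ \cite[Theorems 1.6 and 1.7]{CHR}. They obtained analogous results in the refreshing regime.

Their work identifies the threshold $h=1$, but leaves open the predicted exponent on each side of it. Above the threshold, they pose as Problem 4 the task of showing that the flow has spatial regularity $\alpha+1/2$ in the sweeping regime and $\alpha+\beta/2$ in the refreshing regime, for all $\alpha$, however large. Below the threshold, they conjecture that the true separation exponent in the sweeping regime is $1/(1-2\alpha)$, which is the rate attained by their examples \cite[Sections 2.2 and 5]{CHR}.

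\paragraph{Main contributions.}
We prove both predictions. Theorem \ref{thm:regularity} solves Problem 4 of \cite{CHR}: whenever $h>1$, the flow consists of $C^\gamma$ diffeomorphisms for every $\gamma<h$. Theorem \ref{thm:optimal} and the examples in Section \ref{sec:examples} show that the exponent is optimal. Theorem \ref{thm:separation} proves the conjectured separation bound under the hypotheses of \cite[Theorem 1.7]{CHR}, simultaneously for all starting points outside the zero set, together with its analogue in the refreshing regime. Theorems \ref{thm:regularity} and \ref{thm:separation} hold in every dimension, and the field need not be Gaussian, stationary or incompressible.

\paragraph{Outline of the paper.}
\begin{itemize}
\item In Section \ref{sec:averaging}, we average each layer along the flow of the coarser layers, of which it is independent. A pathwise argument transfers this bound to the trajectories of all finer truncations, and of the full field.
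\item In Section \ref{sec:main}, we deduce the regularity of the flow, the optimality of its exponent, and the separation bound.
\item In Section \ref{sec:examples}, we apply the results to Gaussian power-law fields and to refreshed shear flows.
\item In Section \ref{sec:previous}, we compare the argument with earlier work. Section \ref{sec:conclusion} lists some further questions.
\item Appendix \ref{app} records the facts about Young integrals and finite range processes that we use.
\end{itemize}

\section{Averaging of flow maps across scales}\label{sec:averaging}

The aim of this section is to compare the trajectories of $U$ with those of its truncations. We work on a complete probability space $(\Omega,\cF,\PP)$. Fields on $\T^d=\R^d/\Z^d$ are identified with periodic fields on $\R^d$, and curves and flows are lifted to $\R^d$. Unless stated otherwise, times lie in $[0,1]$, with $s\le t$ and $a\le b$. Differential equations are understood in integral form. We write $D$ for the spatial derivative and $\|\cdot\|_\infty$ for the supremum over time and space. Tensors carry the operator norm.

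\begin{assumption}[Multiscale finite range field]\label{asm}
Let $\alpha,\beta>0$, let $N\ge2$ be an integer, and put $\tau_j=2^{-\beta j}$. We assume that $U=\sum_{j\ge0}u^j$, where the layers $u^j$ are mutually independent right-continuous processes on $[0,1]$ with values in $C^N(\T^d;\R^d)$, and $\E u^j=0$ for $j\ge1$. For all $p<\infty$, $\eps>0$ and $0\le n\le N$, we require
\begin{equation}\label{eq:moments}
\sup_{j\ge0}\,2^{(\alpha-n-\eps)j}\,\big(\E\|D^nu^j\|_\infty^p\big)^{1/p}<\infty\,.
\end{equation}
Finally, one of the following two conditions holds.
\begin{itemize}
\item[(S)] (Sweeping) The layers do not depend on time, and $\beta=1$. For $j\ge1$, the restrictions of $u^j$ to two Borel subsets of $\T^d$ at distance at least $2^{-j}$ are independent.
\item[(R)] (Refreshing) For $j\ge1$, the restrictions of $u^j$ to two Borel sets of times at distance at least $\tau_j$ are independent.
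\end{itemize}
\end{assumption}

Case (S) with $N=2$ follows from \cite[Assumption 1.1]{CHR} together with the moment hypothesis of that paper for all $p$. The series defining $U$ almost surely converges uniformly. We define $h$ by \eqref{eq:h}, and set
\[
\cO:=\{x:U(x)\ne0\}\quad\text{under (S)}\,,\qquad \cO:=\T^d\quad\text{under (R)}\,.
\]
We switch on the layers continuously by putting
\[
U^\lambda:=\sum_{i<j}u^i+(\lambda-j+1)\,u^j\,,\qquad \lambda\in[j-1,j]\,,\quad j\ge1\,,
\]
and $U^\infty:=U$. For finite $\lambda$, the field $U^\lambda$ has a classical $C^N$ flow $\Phi^\lambda_{s,t}$. The flow $\Phi^{j-1}$ is measurable with respect to $\cF_{j-1}:=\sigma(u^0,\dots,u^{j-1})$, and is therefore independent of $u^j$.

There is no sweeping at a zero of $U$. We deal with this once, by removing the fine layers near the zeros.

\begin{definition}\label{def:loc}
Under (S), we say that $U$ is \emph{localised} on a deterministic closed set $K\subset\T^d$ if there is a deterministic $J$ such that $u^j$ vanishes outside $K$ for all $j>J$. We then write $\Omega_*$ for the event that $U$ has no zero in $K$. Under (R), every field is called localised, and $\Omega_*=\Omega$.
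\end{definition}

\begin{lemma}[Localisation]\label{lem:loc}
Assume (S). There is a countable family of deterministic pairs $(\chi,J)$, with $\chi\in C^\infty(\T^d;[0,1])$, for which the fields
\[
\widetilde U=\sum_{j\le J}u^j+\sum_{j>J}\chi u^j
\]
have the following properties. Each satisfies Assumption \ref{asm} with the same $\alpha$ and $N$, and is localised on $\operatorname{supp}\chi$. Almost surely, for every compact $K_0\subset\cO$, there is a pair such that $\chi=1$ near $K_0$ and the event $\Omega_*$ of $\widetilde U$ occurs.
\end{lemma}

\begin{proof}
Take all integers $J\ge0$, and a countable set of cut-offs which contains, for every compact subset of every open set, a function equal to one near the former and supported in the latter. Multiplication by $\chi$ preserves centring, independence and \eqref{eq:moments}. Given $K_0$, choose $\chi$ equal to one near $K_0$ and supported in $\cO$. Then choose $J$ so large that $\sum_{j>J}\|u^j\|_\infty$ is less than the minimum of $|U|$ on $\operatorname{supp}\chi$.
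\end{proof}

\subsection{Averaging along the coarse flow}

For $j\ge1$ and $0\le n\le N-1$, define
\[
A^{n,j}_{s,t}(x):=\int_s^t(D^nu^j)\big(r,\Phi^{j-1}_{s,r}(x)\big)\dd r\,.
\]
We omit $n$ and $j$ when they are fixed. The flow property gives
\begin{equation}\label{eq:additive}
A_{a,b}(x)=A_{a,c}(x)+A_{c,b}\big(\Phi^{j-1}_{a,c}(x)\big)\,,\qquad a\le c\le b\,.
\end{equation}
The next proposition contains all the probability needed for the upper bounds.

\begin{proposition}[Averaging of one layer]\label{prop:avg}
Let $U$ be localised. Almost surely on $\Omega_*$, there is $\sigma_0\in(0,1]$, and for each $\eps>0$ there is $R<\infty$, with the following properties. First,
\begin{equation}\label{eq:sup}
\|D^nu^j\|_\infty\le R\,2^{(n-\alpha+\eps)j}\,,\qquad j\ge0\,,\quad n\le N\,.
\end{equation}
Second, suppose that $j\ge1$ and $0<\sigma\le\sigma_0$ are such that
\begin{equation}\label{eq:lip}
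\|D\Phi^{j-1}_{a,b}\|_\infty\le2\qquad\text{whenever } b-a\le\sigma\,.
\end{equation}
Then, for $n\le N-1$, $t-s\le\sigma$ and all $x,y\in\R^d$,
\begin{align}
|A^{n,j}_{s,t}(x)|&\le R\,2^{(n-h+\eps)j}\,|t-s|^{1/2}\,,\label{eq:A1}\\
|A^{n,j}_{s,t}(x)-A^{n,j}_{s,t}(y)|&\le R\,2^{(n-h+\eps)j}\,|t-s|^{1/2}\,\big(2^j|x-y|+\tau_j\big)\,.\label{eq:A2}
\end{align}
\end{proposition}

\begin{proof}
It suffices to treat each rational $\eps$. The bound \eqref{eq:sup} follows from \eqref{eq:moments}, used with $\eps/2$, and the Borel--Cantelli lemma.

\emph{Step 1: fixed points.} Let $\kappa>0$ be rational. Under (S), call a curve $X$ \emph{$\kappa$-admissible} if $d_{\T^d}(X_r,X_{r'})\ge\kappa|r-r'|$ for all $r,r'$ in its domain. Under (R), call every curve $\kappa$-admissible.

Fix $s,t,x,y$. Let $X_r=\Phi^{j-1}_{s,r}(x)$ and $Y_r=\Phi^{j-1}_{s,r}(y)$ for $r\in[s,t]$, and let $\rho=\sup_r|X_r-Y_r|$. Condition on $\cF_{j-1}$, which fixes these curves and does not change the law of $u^j$. If $X$ is $\kappa$-admissible, the process $r\mapsto D^nu^j(r,X_r)$ is centred. Its range of dependence is at most $\tau_j$ under (R), and at most $4\tau_j/\kappa$ under (S). If in addition $\rho\le2^{-j}$, the same is true of $D^nu^j(r,X_r)-D^nu^j(r,Y_r)$. Indeed, under (S), points of the two curves at times differing by at least $4\tau_j/\kappa$ are at distance at least $2\cdot2^{-j}$. This second process is bounded by $\rho\|D^{n+1}u^j\|_\infty$.

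Since $2^{-\alpha j}\tau_j^{1/2}=2^{-hj}$, Lemma \ref{lem:moment} and \eqref{eq:moments} give, in these two situations respectively,
\begin{align*}
\E\big[|A_{s,t}(x)|^p\,\big|\,\cF_{j-1}\big]^{1/p}&\le C\,2^{(n-h+\eps/2)j}|t-s|^{1/2}\,,\\
\E\big[|A_{s,t}(x)-A_{s,t}(y)|^p\,\big|\,\cF_{j-1}\big]^{1/p}&\le C\,2^{(n-h+\eps/2)j}|t-s|^{1/2}\,2^j\rho\,.
\end{align*}
Here $C$ is deterministic and independent of $j,s,t,x,y$.

\emph{Step 2: a grid.} Fix an integer $m\ge1+2\beta$ and let $\mu_j=2^{-mj}$. Up to periodicity, there are $O(\mu_j^{-2d-2})$ quadruples $(s,t,x,y)$ with coordinates in $\mu_j\Z$ and $|x-y|\le1$. Choose $p\ge2$ with $p\eps/2>m(2d+2)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for every rational $\kappa$ and all sufficiently large $j$, every grid quadruple satisfies
\begin{equation}\label{eq:grid}
|A_{s,t}(x)|\le2^{(n-h+\eps)j}|t-s|^{1/2}\,,\qquad
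|A_{s,t}(x)-A_{s,t}(y)|\le2\cdot2^{(n-h+\eps)j}|t-s|^{1/2}\,2^j\rho\,,
\end{equation}
under the respective conditions of Step 1.

We now remove those conditions. Under (R), take $\sigma_0=1$. Under (S), we may assume that $K\neq\emptyset$, and on $\Omega_*$ we have $w:=\min_K|U|>0$. The fields $U^{j-1}$ converge uniformly to the continuous field $U$. Hence there is $\sigma_0\in(0,1]$ such that, for large $j$, an integral curve of $U^{j-1}$ of duration at most $\sigma_0$ which passes through some $z\in K$ stays within $1/4$ of $z$, with velocity within $w/2$ of $U(z)$. Such a curve is $\kappa$-admissible for $\kappa\le w/2$. Along a curve that misses $K$, the integrand $D^nu^j$ vanishes once $j>J$.

It follows that, for large $j$, the first bound in \eqref{eq:grid} holds at all grid points with $t-s\le\sigma_0$. So does the second. If $\rho>2^{-j}$, it follows from the first. Otherwise, either one of the two curves is admissible or both integrals vanish.

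\emph{Step 3: all points.} Assume \eqref{eq:lip}. If $t-s\le\tau_j$, or if $j$ is one of the finitely many indices excluded above, then \eqref{eq:A1} and \eqref{eq:A2} follow from \eqref{eq:sup} after enlarging $R$. Otherwise, choose grid times $s'\le t'$ in $[s,t]$ within $\mu_j$ of $s$ and $t$. Choose grid points $x',y'$ within $\sqrt d\,\mu_j$ of $\Phi^{j-1}_{s,s'}(x)$ and $\Phi^{j-1}_{s,s'}(y)$. As $2^j\mu_j\le\tau_j^2$ and $\tau_j\le t-s$,
\[
|A_{s,t}(x)-A_{s',t'}(x')|\le2\mu_j\|D^nu^j\|_\infty+2\sqrt d\,\mu_j\|D^{n+1}u^j\|_\infty
\le C_dR\,2^{(n-h+\eps)j}|t-s|^{1/2}\,\tau_j\,,
\]
and likewise for $y$. For the quadruple $(s',t',x',y')$ we have $\rho\le4|x-y|+4\sqrt d\,\mu_j$. Thus \eqref{eq:grid} implies both estimates with a larger $R$.
\end{proof}

From now until the end of the section, the realisation is fixed. The next lemma extends the averaging estimate to any curve that follows the coarse flow closely enough, however that curve depends on $u^j$.

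\begin{lemma}[Transfer]\label{lem:transfer}
In the setting of Proposition \ref{prop:avg}, assume \eqref{eq:lip} and let $t-s\le\sigma$. Let $X$ be a continuous curve such that, for some $\eta\ge0$,
\begin{equation}\label{eq:shadow}
|X_b-\Phi^{j-1}_{a,b}(X_a)|\le\eta\,2^{-j}\Big(\frac{b-a}{\sigma}\Big)^{1/2}\,,\qquad s\le a\le b\le t\,.
\end{equation}
Then, for $n\le N-1$,
\[
\Big|\int_s^tD^nu^j(r,X_r)\dd r-A^{n,j}_{s,t}(X_s)\Big|\le(\beta j+2)\,R\,2^{(n-h+\eps)j}\,\big(\eta+\tau_j^{1/2}\big)\,|t-s|^{1/2}\,.
\]
\end{lemma}

\begin{proof}
Put $B=R\,2^{(n-h+\eps)j}$. Divide $[s,t]$ into $2^k$ intervals of length $\delta_k=2^{-k}(t-s)$, and let $S_k$ be the sum of $A_{a,b}(X_a)$ over these intervals $[a,b]$. Let $k_0$ be the least $k\ge0$ with $\delta_k\le\tau_j$, so that $k_0\le\beta j+1$.

By \eqref{eq:additive}, bisecting $[a,b]$ at its midpoint $c$ changes the sum by $A_{c,b}(X_c)-A_{c,b}(\Phi^{j-1}_{a,c}(X_a))$. For $k<k_0$ we have $\delta_k>\tau_j$, so \eqref{eq:A2} and \eqref{eq:shadow} give
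\[
|S_{k+1}-S_k|\le\frac{t-s}{\delta_k}\,B\,\delta_k^{1/2}\Big(\eta\,(\delta_k/\sigma)^{1/2}+\tau_j\Big)\le B\,\big(\eta+\tau_j^{1/2}\big)|t-s|^{1/2}\,.
\]
At the last level, \eqref{eq:sup} and \eqref{eq:shadow} give
\[
\Big|\int_s^tD^nu^j(r,X_r)\dd r-S_{k_0}\Big|\le(t-s)\,\|D^{n+1}u^j\|_\infty\,\eta\,2^{-j}(\tau_j/\sigma)^{1/2}\le B\,\eta\,|t-s|^{1/2}\,.
\]
Since $S_0=A_{s,t}(X_s)$, adding these $k_0+1$ bounds proves the lemma.
\end{proof}

\subsection{Statement and proof of the multiscale estimates}

Fix $\zeta\in[0,1]$ with $\zeta>2-2h$. The layer $u^j$ will be controlled for times of order $2^{-\zeta j}$. When $h>1$ we may take $\zeta=0$. Choose $\eps$, and define $\theta$, by
\begin{equation}\label{eq:eps}
0<4\eps<\min\{h-1+\zeta/2,\ \alpha,\ \beta,\ 1\}\,,\qquad \theta:=\frac12+\frac{\eps}{\beta}\,.
\end{equation}
In particular, $4\eps<h-1/2$ and $2^\eps<3/2$. For a bounded measurable function $f$ on an interval, write
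\[
[f]_\theta:=\sup_{a<b}\,(b-a)^{-\theta}\Big|\int_a^bf_r\dd r\Big|\,,
\]
and let $\|\cdot\|_\theta$ denote the $\theta$-H\"older seminorm in time. We abbreviate $r\mapsto D^nu^j(r,X_r)$ to $D^nu^j(X)$. With $R$ from Proposition \ref{prop:avg}, set
\[
R_1:=R\,\sup_{j\ge0}\,(2\beta j+5)2^{-\eps j}\,,\qquad R_2:=2R_1\sum_{l\ge0}2^{(1/2+4\eps-h)l}\,.
\]
With $c_\theta$ from Lemma \ref{lem:linear}, choose $\sigma_*\in(0,\sigma_0]$ so small that
\begin{equation}\label{eq:sigma}
R_2\,\sigma_*^{1/2}\le\frac12\,,\qquad R_1\,\sigma_*^{1/2}\sum_{i\ge0}2^{-\eps i}\le\min\Big\{c_\theta,\frac{2^\eps-1}{2}\Big\}\,.
\end{equation}
Finally, put $T_j:=\sigma_*2^{-\zeta j}$. By \eqref{eq:eps} and $\zeta\le1$,
\begin{equation}\label{eq:Tj}
2^{(1-h+3\eps)j}\,T_j^{1/2}\le\sigma_*^{1/2}\,2^{-\eps j}\,,\qquad T_j/2\le T_{j+1}\le T_j\,.
\end{equation}

\begin{theorem}[Multiscale estimates]\label{thm:scales}
Let $U$ be localised, and fix a realisation for which the conclusions of Proposition \ref{prop:avg} hold. Let $j\ge1$ and $t-s\le T_j$. For $\lambda\in[j-1,j]$,
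\begin{align}
\|D\Phi^\lambda_{s,t}-I\|_\infty&\le2^\eps-1\,,\label{eq:i}\\
\|\Phi^\lambda_{s,t}-\Phi^{j-1}_{s,t}\|_\infty&\le2R_1\,2^{(3\eps-h)j}|t-s|^{1/2}\,.\label{eq:ii}
\end{align}
For $\lambda\in[j-1,\infty]$ and every integral curve $X$ of $U^\lambda$ on $[s,t]$,
\begin{align}
|X_t-\Phi^{j-1}_{s,t}(X_s)|&\le R_2\,2^{(3\eps-h)j}|t-s|^{1/2}\,,\label{eq:iii}\\
[D^nu^j(X)]_\theta&\le R_1\,2^{(n-h+3\eps)j}\,,\qquad n\le N-1\,.\label{eq:iv}
\end{align}
\end{theorem}

\begin{proof}
For $j=0$, the bound \eqref{eq:iv} holds along any curve, by \eqref{eq:sup}. We prove three implications and then combine them by continuity in $\lambda$. We say that an estimate holds \emph{up to} $\Lambda$ if it holds for all the pairs $(j,\lambda)$ in its statement with $\lambda\le\Lambda$.

\emph{Step 1: if \eqref{eq:iv} holds up to $\Lambda$, then so do \eqref{eq:i} and \eqref{eq:ii}.} Let $\lambda\in[j-1,j]$ with $\lambda\le\Lambda$, and let $X_r=\Phi^\lambda_{s,r}(x)$. Since $|t-s|^\theta\le T_i^{1/2}$ for all $i\le j$, \eqref{eq:sigma} and \eqref{eq:Tj} give
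\begin{equation}\label{eq:small}
[DU^\lambda(X)]_\theta\,|t-s|^\theta\le\sum_{i\le j}R_1\,2^{(1-h+3\eps)i}\,T_i^{1/2}\le\min\Big\{c_\theta,\frac{2^\eps-1}{2}\Big\}\,.
\end{equation}
Lemma \ref{lem:linear}, applied to $\dot z=DU^\lambda(X)z$, gives \eqref{eq:i}. The derivative $z=\partial_\lambda X$, taken within $[j-1,j]$, solves
\begin{equation}\label{eq:dlambda}
\dot z=DU^\lambda(X)z+u^j(X)\,,\qquad z_s=0\,.
\end{equation}
The same lemma gives $\|z\|_\theta\le2R_12^{(3\eps-h)j}$. Integration in $\lambda$ yields \eqref{eq:ii}.

\emph{Step 2: if \eqref{eq:i} and \eqref{eq:ii} hold up to $\Lambda\le\infty$, then so does \eqref{eq:iii}.} Let $X$ be an integral curve of $U^\lambda$ with $\lambda\le\Lambda$. Put $b_j=2R_12^{(3\eps-h)j}$ and
\[
\cE_j(\sigma):=\sup_{b-a\le\sigma}|X_b-\Phi^{j-1}_{a,b}(X_a)|\,.
\]
Suppose that $j\le\lambda$ and $b-a\le\sigma\le T_j$, and let $c$ be the midpoint of $[a,b]$. Then
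\[
X_b-\Phi^{j-1}_{a,b}(X_a)=\big(\Phi^j_{a,b}-\Phi^{j-1}_{a,b}\big)(X_a)+\big(X_b-\Phi^j_{c,b}(X_c)\big)+\big(\Phi^j_{c,b}(X_c)-\Phi^j_{c,b}(\Phi^j_{a,c}(X_a))\big)\,.
\]
We bound the first term by \eqref{eq:ii}. For the last, we use that $\Phi^j_{c,b}$ is $2^\eps$-Lipschitz by \eqref{eq:i}. This gives
\begin{equation}\label{eq:recursion}
\cE_j(\sigma)\le b_j\,\sigma^{1/2}+2^{1+\eps}\,\cE_{j+1}(\sigma/2)\,.
\end{equation}
As $\sigma/2\le T_{j+1}$, we can iterate. For every $k\ge0$ with $j+k\le\lambda+1$,
\[
\cE_j(\sigma)\le b_j\,\sigma^{1/2}\sum_{l=0}^{k-1}2^{(1/2+4\eps-h)l}+2^{(1+\eps)k}\,\cE_{j+k}(2^{-k}\sigma)\,.
\]
If $\lambda<\infty$, stop at $j+k=\lfloor\lambda\rfloor+1$. There \eqref{eq:ii} gives $\cE_{j+k}(2^{-k}\sigma)\le b_{j+k}(2^{-k}\sigma)^{1/2}$, so the remainder is at most the next term of the series. If $\lambda=\infty$, Gr\"onwall's inequality gives
\[
\cE_{j+k}(2^{-k}\sigma)\le2^{-k}\,\|U-U^{j+k-1}\|_\infty\,\exp\big(2^{-k}\|DU^{j+k-1}\|_\infty\big)\,.
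\]
For fixed $j$, the exponential is bounded in $k$ by \eqref{eq:sup}. The remainder is therefore $O(2^{(2\eps-\alpha)k})$, and tends to zero. In both cases we obtain \eqref{eq:iii}.

\emph{Step 3: if \eqref{eq:lip} and \eqref{eq:shadow} hold with $\sigma=T_j$ and $\eta=1$, then $X$ satisfies \eqref{eq:iv}.} Let $f=D^nu^j(X)$. Lemma \ref{lem:transfer} and \eqref{eq:A1}, applied on each subinterval, give $[f]_{1/2}\le R_12^{(n-h+2\eps)j}$. By \eqref{eq:sup}, $\|f\|_\infty\le R_12^{(n-h+2\eps)j}\tau_j^{-1/2}$. Since $\tau_j^{-(2\theta-1)/2}=2^{\eps j}$, the interpolation inequality \eqref{eq:interp} gives \eqref{eq:iv}.

\emph{Step 4: continuity.} The bounds \eqref{eq:i} and \eqref{eq:ii} hold up to $0$, because \eqref{eq:small} then involves only $u^0$. Let $\Lambda$ be the supremum of the values up to which they hold, and suppose that $\Lambda<\infty$. They hold up to $\Lambda$ itself, because $\Phi^\lambda$ and $D\Phi^\lambda$ are continuous in $\lambda$ and the $T_j$ are non-increasing. In particular, \eqref{eq:lip} holds with $\sigma=T_j$ for every $j\le\Lambda+1$.

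By Step 2, \eqref{eq:iii} holds up to $\Lambda$. By \eqref{eq:sigma} and \eqref{eq:Tj}, it implies \eqref{eq:shadow} with $\sigma=T_j$ and $\eta=1/2$. Gr\"onwall's inequality gives a finite $C$ such that
\[
\|\Phi^\lambda_{a,b}-\Phi^\Lambda_{a,b}\|_\infty\le C(\lambda-\Lambda)(b-a)\,,\qquad \Lambda\le\lambda\le\lfloor\Lambda\rfloor+1\,.
\]
Choose $\Lambda'\in(\Lambda,\lfloor\Lambda\rfloor+1)$ with $C(\Lambda'-\Lambda)\le2^{-\lfloor\Lambda\rfloor-2}$. For $\lambda\le\Lambda'$ and $1\le j\le\lambda+1$, the integral curves of $U^\lambda$ then satisfy \eqref{eq:shadow} with $\eta=1$. Step 3 gives \eqref{eq:iv} up to $\Lambda'$, and Step 1 gives \eqref{eq:i} and \eqref{eq:ii} up to $\Lambda'$. This contradicts the definition of $\Lambda$.

Hence $\Lambda=\infty$. Steps 2 and 3 now give \eqref{eq:iii} and \eqref{eq:iv} for all $\lambda\le\infty$.
\end{proof}

\section{Regularity of the flow and separation of trajectories}\label{sec:main}

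In this section, $\lesssim$ denotes an inequality up to a constant that may depend on the realisation and the fixed parameters, but not on scale indices, times, points or curves.

\subsection{Regularity above the threshold}

Let $h>1$ and $\zeta=0$, so that Theorem \ref{thm:scales} applies at every scale on intervals of length $\sigma_*$. We first compare the averages along two nearby curves. Put
\[
\nu:=\min\{h-1,\ \beta/2\}\,.
\]

\begin{lemma}\label{lem:two}
In the setting of Theorem \ref{thm:scales} with $\zeta=0$, let $i\ge0$ and $n\le N-1$. Let $X$ and $Y$ be integral curves of $U^\lambda$ and $U^{\lambda'}$, with $\lambda,\lambda'\ge i-1$, on an interval of length at most $\sigma_*$. If $\sup|X-Y|\le\rho$, then
\[
[D^nu^i(X)-D^nu^i(Y)]_\theta\lesssim2^{(n-h+7\eps)i}\,\min\big\{1,\ \ 2^i\rho+2^{-\nu i},\ \ 2^{(1+\beta/2)i}\rho\big\}\,.
\]
\end{lemma}

\begin{proof}
Let $f$ be the difference. The first bound follows from \eqref{eq:iv}, and the third from \eqref{eq:sup} and the mean value theorem. For the second we may assume $i\ge1$. Put $m=2^i\rho+2^{-\nu i}$, so that $m\ge\tau_i^{1/2}$. By \eqref{eq:iii}, both curves satisfy \eqref{eq:shadow} with $\sigma=\sigma_*$ and $\eta=2^{(3\eps-\nu)i}$. Lemma \ref{lem:transfer} and \eqref{eq:A2} therefore give $[f]_{1/2}\lesssim2^{(n-h+5\eps)i}m$. Also, \eqref{eq:sup} gives $\|f\|_\infty\lesssim2^{(n-h+5\eps)i}m\,\tau_i^{-1}$. We conclude by \eqref{eq:interp}, since $\tau_i^{-(2\theta-1)}=2^{2\eps i}$.
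\end{proof}

\begin{theorem}[Regularity of the flow]\label{thm:regularity}
Let Assumption \ref{asm} hold with $h>1$. Suppose either that $N\ge h+1$, or that (S) holds and $\alpha\le1$. Then, almost surely, the following statements hold for every $\gamma\in(1,h)$.
\begin{enumerate}[(a)]
\item Under (R), equation \eqref{eq:ode} has exactly one solution $t\mapsto\Phi_{s,t}(x)$ for each initial time $s$ and point $x$. The maps $\Phi_{s,t}$ are $C^\gamma$ diffeomorphisms of $\T^d$, and there is a random $M<\infty$ such that, for all $s\le t$ and $j\ge0$,
\[
\|\Phi_{s,t}-\id\|_{C^\gamma}\le M|t-s|^{1/2}\,,\qquad\|\Phi_{s,t}-\Phi^j_{s,t}\|_\infty\le M\,2^{-\gamma j}\,.
\]
\item Under (S), each $x\in\cO$ lies on exactly one maximal integral curve $t\mapsto\Phi_t(x)$ in $\cO$. For every $t\in\R$, the domain $\cO_t$ of $\Phi_t$ is open, and $\Phi_t:\cO_t\to\cO_{-t}$ is a diffeomorphism of class $C^\gamma_{\mathrm{loc}}$. If $U$ has no zeros, the conclusions of (a) hold.
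\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--3 we prove the conclusions of (a) for any localised field, almost surely on $\Omega_*$. We may assume that $\gamma$ is not an integer. Apply Theorem \ref{thm:scales} with $\zeta=0$ and $7\eps<h-\gamma$. The main point is the bound
\begin{equation}\label{eq:uniform}
\sup_{j\ge0}\|\Phi^j_{s,t}-\id\|_{C^\gamma}\lesssim|t-s|^{1/2}\,,\qquad t-s\le\sigma_*\,.
\end{equation}

\emph{Step 1: proof of \eqref{eq:uniform} when $N\ge h+1$.} Put $h'=h-4\eps>\gamma$. Let $X_r=\Phi^j_{s,r}(x)$ and $Z^n_r=D^n\Phi^j_{s,r}(x)$. Summing \eqref{eq:iv} over the layers gives
\[
[D^mU^j(X)]_\theta\lesssim2^{(m-h')_+j}\,,\qquad1\le m\le N-1\,.
\]
We claim that
\begin{equation}\label{eq:jets}
\|Z^n\|_\infty+\|Z^n\|_\theta\lesssim2^{(n-h')_+j}\,,\qquad1\le n\le N-1\,.
\end{equation}
For $n=1$ this follows from \eqref{eq:small} and Lemma \ref{lem:linear}. For $n\ge2$, the chain rule gives $\dot Z^n=DU^j(X)Z^n+f$ with $Z^n_s=0$. Here $f$ is a finite sum of terms
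\[
D^mU^j(X)(Z^{n_1},\dots,Z^{n_m})\,,\qquad m\ge2\,,\quad n_k\ge1\,,\quad n_1+\dots+n_m=n\,.
\]
The function $y\mapsto(y+1-h')_+$ is convex and vanishes at zero, so it is superadditive on $[0,\infty)$. Since $(m-1)+\sum_k(n_k-1)=n-1$, it follows that
\[
(m-h')_++\sum_k(n_k-h')_+\le(n-h')_+\,.
\]
The induction hypothesis and the product estimate \eqref{eq:product} thus give $[f]_\theta\lesssim2^{(n-h')_+j}$. Lemma \ref{lem:linear} proves \eqref{eq:jets}.

Take $n=N-1$, so that $n\ge2$ and $n>h'$. For $j\ge1$, the periodic function $F_j=\Phi^j_{s,t}-\Phi^{j-1}_{s,t}$ satisfies, by \eqref{eq:ii} and \eqref{eq:jets},
\[
\|F_j\|_\infty\lesssim2^{-h'j}|t-s|^{1/2}\,,\qquad\|D^nF_j\|_\infty\lesssim2^{(n-h')j}|t-s|^{1/2}\,.
\]
Interpolation gives $\|F_j\|_{C^\gamma}\lesssim2^{(\gamma-h')j}|t-s|^{1/2}$, which is summable in $j$. As $\|\Phi^0_{s,t}-\id\|_{C^\gamma}\lesssim|t-s|$, we obtain \eqref{eq:uniform}.

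\emph{Step 2: proof of \eqref{eq:uniform} under (S) with $\alpha\le1$.} Here $\nu=h-1\le1/2$. Let $0<\rho=|x-y|\le1$, and let $X,Y$ be the integral curves of $U^j$ starting from $x,y$ at time $s$. By \eqref{eq:i}, they stay within $2\rho$ of each other. For $i\le j$ and $\ell=2^{-i}$, Lemma \ref{lem:two} gives
\[
[Du^i(X)-Du^i(Y)]_\theta\lesssim\ell^{\nu-7\eps}\min\big\{1,\ \rho/\ell+\ell^\nu,\ \rho\,\ell^{-3/2}\big\}\lesssim\ell^{-7\eps}\min\{\ell,\rho\}^\nu\,.
\]
For the last inequality, use the first entry if $\ell\le\rho$ and the second if $\rho\le\ell\le\rho^{1/2}$. If $\ell\ge\rho^{1/2}$, use the third, noting that $\rho\,\ell^{\nu-3/2}\le\rho^{1/4+\nu/2}\le\rho^\nu$. Summation gives $[DU^j(X)-DU^j(Y)]_\theta\lesssim\rho^{\nu-7\eps}\le\rho^{\gamma-1}$.

The difference $z_r=D\Phi^j_{s,r}(x)-D\Phi^j_{s,r}(y)$ solves
\[
\dot z=DU^j(X)z+\big(DU^j(X)-DU^j(Y)\big)D\Phi^j_{s,\cdot}(y)\,,\qquad z_s=0\,.
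\]
The case $n=1$ of \eqref{eq:jets} needs only $N=2$. Together with \eqref{eq:product} and Lemma \ref{lem:linear}, it gives $|z_t|\lesssim\rho^{\gamma-1}|t-s|^{1/2}$. It also gives $\|D\Phi^j_{s,t}-I\|_\infty\lesssim|t-s|^{1/2}$. Since the fields $U^j$ are uniformly bounded, \eqref{eq:uniform} follows.

\emph{Step 3: the limit.} Let $t-s\le\sigma_*$. By \eqref{eq:ii}, the maps $\Phi^j_{s,t}$ converge uniformly to a map $\Phi_{s,t}$, with error $O(2^{-\gamma j})$. The limit solves \eqref{eq:ode}, because $U^j\to U$ uniformly. By \eqref{eq:iii} with $\lambda=\infty$, every solution satisfies $X_t=\Phi_{s,t}(X_s)$, which is uniqueness.

The bound \eqref{eq:uniform} passes to the limit. By interpolation, the convergence also holds in $C^1$, uniformly in $s$ and $t$. Hence $\|D\Phi_{s,t}-I\|_\infty\le1/2$, and $\Phi_{s,t}$ is a $C^\gamma$ diffeomorphism. For arbitrary $s\le t$, we compose at most $\lceil1/\sigma_*\rceil$ such maps. This proves (a). Taking $K=\T^d$ in Definition \ref{def:loc}, it also proves the last assertion of (b).

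\emph{Step 4: removal of the cut-off.} Assume (S), and consider one or two compact arcs of integral curves of $U$ in $\cO$. Lemma \ref{lem:loc} provides a field $\widetilde U$ which equals $U$ near these arcs, and to which Steps 1--3 apply. Being autonomous, $\widetilde U$ generates a jointly continuous one-parameter group of $C^\gamma$ diffeomorphisms, whose orbits are its only integral curves. This gives uniqueness in $\cO$. By continuity, orbits of $\widetilde U$ starting near the initial point of a given arc remain, for the duration of that arc, in the part of $\cO$ where $\widetilde U=U$. Thus $\cO_t$ is open, and $\Phi_t$ agrees locally with a $C^\gamma$ diffeomorphism. Its inverse is $\Phi_{-t}$.
\end{proof}

\begin{remark}[Advected quantities]
In case (a), a transported scalar $f_0\circ\Phi_{0,t}^{-1}$ retains $C^\gamma$ regularity for $\gamma<h$. Smooth densities and vector fields are pushed forward to objects of class $C^{\gamma-1}$. This holds even for $\alpha<1$, when the divergence and the strain of $U$ may exist only as distributions.
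\end{remark}

\subsection{Optimality of the exponent}

We now show that the gain of half a derivative is exact for non-degenerate self-similar fields in the sweeping regime.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $d\ge2$, and assume (S) and the hypotheses of Theorem \ref{thm:regularity}. Suppose that $\sup_{j,x}2^{4\alpha j}\,\E|u^j(x)|^4<\infty$ and that, for all large $j$,
\begin{equation}\label{eq:cov}
\E\big[u^j(x)\otimes u^j(y)\big]=2^{-2\alpha j}\,Q\big(2^j(x-y)\big)\,,\qquad|x-y|\le1/2\,,
\end{equation}
where $Q$ is continuous and supported in the closed unit ball. Suppose also that
\[
\Sigma(v):=\int_\R Q(\sigma v)\dd\sigma\ne0\qquad\text{for all }v\ne0\,.
\]
Then, almost surely, for each $x_0\in\cO$ there is $t_0>0$ such that, for every rational $t\in(0,t_0)$ and every $\gamma>\alpha+1/2$, the map $\Phi_t$ is not of class $C^\gamma$ on any neighbourhood of $x_0$.
\end{theorem}

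\begin{proof}
We work with one of the countably many fields of Lemma \ref{lem:loc}, and drop the tilde. Write $\Phi^\lambda_t=\Phi^\lambda_{0,t}$. Take $\zeta=0$ and $20\eps<\nu$. For $i\ge1$, define
\[
L_i(y):=\int_0^tP_r\,u^i\big(\Phi^{i-1}_r(y)\big)\dd r\,,\qquad P_r:=D\Phi^{i-1}_{t-r}\big(\Phi^{i-1}_r(y)\big)\,.
\]

\emph{Step 1: a first-order expansion.} We claim that, almost surely on $\Omega_*$ and for $t\le\sigma_*$,
\begin{equation}\label{eq:expansion}
\|\Phi^i_t-\Phi^{i-1}_t-L_i\|_\infty\lesssim2^{-(h+\nu/6)i}\,.
\end{equation}
For $\lambda\in[i-1,i]$, let $X^\lambda_r=\Phi^\lambda_r(y)$, $G^\lambda=DU^\lambda(X^\lambda)$ and $z^\lambda=\partial_\lambda X^\lambda$. By \eqref{eq:dlambda}, we have $z^{i-1}_t=L_i(y)$ and $\|z^{i-1}\|_\theta\lesssim2^{(3\eps-h)i}$. By \eqref{eq:ii}, $\rho:=\sup|X^\lambda-X^{i-1}|\lesssim2^{(3\eps-h)i}\le2^{-i}$. Lemma \ref{lem:two} and \eqref{eq:iv} give
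\begin{align*}
[u^i(X^\lambda)-u^i(X^{i-1})]_\theta&\lesssim2^{(10\eps-h-\nu)i}\,,\\
[G^\lambda-G^{i-1}]_\theta&\lesssim2^{(3\eps-\nu)i}+\sum_{l<i}2^{(7\eps-\nu)l}\big(2^{3l/2}\rho\big)^{\nu/3}\lesssim2^{-\nu i/3}\,.
\end{align*}
In the second line we used $\min\{1,\xi\}\le\xi^{\nu/3}$. The difference $w=z^\lambda-z^{i-1}$ starts from zero and solves
\[
\dot w=G^\lambda w+(G^\lambda-G^{i-1})z^{i-1}+u^i(X^\lambda)-u^i(X^{i-1})\,.
\]
Lemma \ref{lem:linear} and \eqref{eq:product} give $|w_t|\lesssim2^{-(h+\nu/6)i}$. Integration in $\lambda$ proves \eqref{eq:expansion}.

\emph{Step 2: a martingale across scales.} Fix an integer $m>h$. Fix also rational $x$, $t\in(0,1]$ and $\kappa>0$, and a unit vector $e$ from a countable dense set. Put
\[
\Delta_jf:=\sum_{k=0}^m(-1)^k\binom mkf(x_k)\,,\qquad x_k:=x+8k\,2^{-j}e\,.
\]
Let $\widehat L_i(y)=L_i(y)$ if the curve $\Phi^{i-1}_\cdot(y)$ is $\kappa$-admissible on $[0,t]$ and $\sup_r|P_r|\le2$, and let $\widehat L_i(y)=0$ otherwise. These conditions are $\cF_{i-1}$-measurable. By centring and Lemma \ref{lem:moment},
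\[
\E[\widehat L_i(y)\,|\,\cF_{i-1}]=0\,,\qquad\E\big[|\widehat L_i(y)|^4\,\big|\,\cF_{i-1}\big]\le C\,2^{-4hi}\,,
\]
with $C$ deterministic. Define
\[
W_j:=\Delta_j\Phi^{j-1}_t+\sum_{i\ge j}\Delta_j\widehat L_i\,,\qquad V_j:=2^{2hj}\,\E\big[|\Delta_j\widehat L_j|^2\,\big|\,\cF_{j-1}\big]\,.
\]
Orthogonality of martingale increments and Minkowski's inequality give
\[
\E\big[|W_j|^2\,\big|\,\cF_{j-1}\big]\ge|\Delta_j\Phi^{j-1}_t|^2+2^{-2hj}V_j\,,\qquad
\E\big[|W_j|^4\,\big|\,\cF_{j-1}\big]\le8|\Delta_j\Phi^{j-1}_t|^4+C'\,2^{-4hj}\,.
\]
For rational $\delta>0$, let $E_j=\{|W_j|\ge\delta2^{-hj}\}$. By the Paley--Zygmund inequality, $\PP(E_j\,|\,\cF_{j-1})\ge c(\delta)>0$ on $\{V_j\ge2\delta^2\}$. By L\'evy's zero--one law, for each $l$ the indicator of $\bigcup_{j\ge l}E_j$ is almost surely at least $\limsup_j\PP(E_j\,|\,\cF_{j-1})$. Consequently, almost surely and for all the countably many choices of parameters,
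\begin{equation}\label{eq:implication}
\liminf_jV_j>0\quad\Longrightarrow\quad\limsup_j2^{hj}|W_j|>0\,.
\end{equation}

\emph{Step 3: the variance.} Fix a realisation and a point $x_0\in\cO$. Choose the localised field so that $\Omega_*$ occurs and $\chi=1$ near $x_0$. Put $v_0=U(x_0)$. Take a ball $B$ about $x_0$, of radius at most $1/4$, on which $\chi=1$ and $|U-v_0|\le|v_0|/4$. Let $B'$ be the concentric open ball of half the radius. Choose $t_0\le\sigma_*$ so that the integral curves of all the $U^\lambda$ starting in $B'$ remain in $B$ up to time $t_0$. Choose $\kappa\le|v_0|/2$ and, using $d\ge2$, choose $e$ with $|e\cdot v_0|\le|v_0|/2$. Let $x\in B'$ and $t\in(0,t_0)$ be rational.

For large $j$ and all $i\ge j$, the curves $\Phi^{i-1}_\cdot(x_k)$ have velocity within $|v_0|/2$ of $v_0$ on $[0,t]$. They are therefore $\kappa$-admissible, and $\widehat L_i(x_k)=L_i(x_k)$ by \eqref{eq:i}. Their forward chords make an angle of at most $\pi/6$ with $v_0$, and hence at least $\pi/6$ with both $e$ and $-e$. For $k\ne l$ and $r\le r'\le t$, \eqref{eq:i} now gives
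\[
|\Phi^{j-1}_r(x_k)-\Phi^{j-1}_{r'}(x_l)|\ge\tfrac12\,|x_k-\Phi^{j-1}_{r'-r}(x_l)|\ge\tfrac14\,|x_k-x_l|\ge2\cdot2^{-j}\,.
\]
Thus, on the $\cF_{j-1}$-measurable event that the curves have these properties, the variables $L_j(x_k)$ are conditionally independent. Keeping only $k=0$, writing $X_r=\Phi^{j-1}_r(x)$ and using \eqref{eq:cov}, we obtain
\[
V_j\ge2^j\int_0^t\!\!\int_0^t\tr\Big(P_{r'}\,Q\big(2^j(X_{r'}-X_r)\big)\,P_r^{\mathsf T}\Big)\dd r'\dd r\,.
\]
Substitute $r'=r+2^{-j}\sigma$. The integrand is bounded and vanishes for $|\sigma|>1/\kappa$. By Step 3 of the proof of Theorem \ref{thm:regularity}, $\dot X_r\to U(\Phi_r(x))$ and $P_r\to P^\infty_r:=D\Phi_{t-r}(\Phi_r(x))$, uniformly in $r$. Dominated convergence gives
\[
\liminf_jV_j\ge\int_0^t\tr\Big(P^\infty_r\,\Sigma\big(U(\Phi_r(x))\big)\,(P^\infty_r)^{\mathsf T}\Big)\dd r\,.
\]
Each $\Sigma(v)$ is the integral of a stationary covariance, so it is symmetric and positive semi-definite. It is non-zero and $P_r^\infty$ is invertible, so the right-hand side is positive.

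By \eqref{eq:expansion}, $\Delta_j\Phi_t-W_j=o(2^{-hj})$. Hence \eqref{eq:implication} gives $\limsup_j2^{hj}|\Delta_j\Phi_t|>0$. If $\Phi_t$ were of class $C^\gamma$ near $x$ for some $\gamma>h$, we would have $|\Delta_j\Phi_t|=O(2^{-\min\{\gamma,m\}j})$, a contradiction. Every neighbourhood of $x_0$ contains such a rational point $x$, which completes the proof.
\end{proof}

\subsection{Separation below the threshold}

When $h\le1$, the time $T_j$ for which we control the $j$-th layer tends to zero. The estimate \eqref{eq:iii} still applies to every solution of \eqref{eq:ode}, including those which are not limits of the truncated flows.

\begin{theorem}[Separation of trajectories]\label{thm:separation}
Let Assumption \ref{asm} hold with $h\le1$ and $N=2$. Almost surely, for every $q>0$ with $(2-2h)q<1$ and every compact $K_0\subset\cO$, there is $M<\infty$ such that any two solutions $X,Y$ of \eqref{eq:ode} on $[s,t]\subset[0,1]$ with $X_s,Y_s\in K_0$ satisfy
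\begin{equation}\label{eq:separation}
\big|(X_t-Y_t)-(X_s-Y_s)\big|\le\tfrac12\,|X_s-Y_s|+M\,|t-s|^q\,.
\end{equation}
In particular, assume (S) with $\alpha<1/2$. Almost surely, for every $y$ with $U(y)\ne0$ and every $\delta>0$, there is $M<\infty$ such that any two solutions with $X_0=Y_0=y$ satisfy
\[
|X_t-Y_t|\le M\,t^{\frac1{1-2\alpha}-\delta}\,,\qquad0<t\le1\,.
\]
\end{theorem}

\begin{proof}
The left-hand side of \eqref{eq:separation} is at most $2\|U\|_\infty|t-s|$. We may therefore assume that $q>1$, and that $t-s$ is positive and smaller than any given positive random constant. For such times the curves remain in a small neighbourhood of $K_0$. By Lemma \ref{lem:loc}, we may then assume that $U$ is localised and that $\Omega_*$ occurs.

Apply Theorem \ref{thm:scales} with $\zeta=1/q$, which lies in $(2-2h,1)$. For $t-s\le T_1$, choose $j\ge1$ with $T_{j+1}<t-s\le T_j$. By \eqref{eq:iii}, \eqref{eq:sigma} and \eqref{eq:Tj},
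\[
|X_t-\Phi^{j-1}_{s,t}(X_s)|+|Y_t-\Phi^{j-1}_{s,t}(Y_s)|\le2^{-j}=2\,(T_{j+1}/\sigma_*)^q\le2\sigma_*^{-q}\,|t-s|^q\,.
\]
By \eqref{eq:i}, the map $\Phi^{j-1}_{s,t}-\id$ is $\frac12$-Lipschitz. This proves \eqref{eq:separation}. The last assertion follows because $2-2h=1-2\alpha$ under (S).
\end{proof}

\begin{remark}[Sharpness]
The non-uniqueness examples of \cite[Theorem 1.6]{CHR}, in dimension $d\ge4$, attain the exponent $1/(1-2\alpha)$; see \cite[Section 2.2]{CHR}. This exponent therefore cannot be improved in the class (S). Under (R), the exponent $1/(2-2\alpha-\beta)$ exceeds the deterministic exponent $1/(1-\alpha)$ exactly when $\alpha+\beta>1$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Gaussian fields with a power-law spectrum}

Let $d\ge2$, and let $c_1,c_2\ge0$ not both vanish. Let $U$ be the sum of a smooth deterministic steady field and a centred stationary Gaussian field on $\T^d$ whose covariance has Fourier coefficients $S(0)=0$ and
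\[
S(k)=|k|^{-d-2\alpha-2}\,\Pi(k)\,,\qquad\Pi(k):=c_1\big(|k|^2I-k\otimes k\big)+c_2\,k\otimes k\,,\qquad k\in\Z^d\setminus\{0\}\,.
\]
The Gaussian part is incompressible when $c_2=0$, and is a gradient when $c_1=0$.

\begin{corollary}
If $\alpha>1/2$, the conclusions of Theorems \ref{thm:regularity}(b) and \ref{thm:optimal} hold for $U$, so the H\"older exponent of its flow is exactly $\alpha+1/2$. If $0<\alpha\le1/2$, the conclusion of Theorem \ref{thm:separation} holds.
\end{corollary}

\begin{proof}
We use a standard finite range decomposition; compare \cite{Bauerschmidt} and \cite[Section 6]{CHR}. Let $\psi\ne0$ be real, smooth, radial and supported in the open ball of radius $1/2$. By scaling, after multiplying $\psi$ by a constant,
\[
S(k)=\int_0^\infty\rho^{d+2\alpha}\,\Pi(\rho k)\,|\widehat\psi(\rho k)|^2\,\frac{\mathrm d\rho}{\rho}\,.
\]
Realise $U$ as a sum of independent Gaussian layers, assigning $\rho\in[2^{-j-1},2^{-j}]$ to $u^j$ for $j\ge1$. The range $\rho\ge1/2$ and the deterministic part form $u^0$, which is smooth. Define $Q$ by
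\[
\widehat Q(\xi)=\int_{1/2}^1\rho^{d+2\alpha}\,\Pi(\rho\xi)\,|\widehat\psi(\rho\xi)|^2\,\frac{\mathrm d\rho}{\rho}\,.
\]
Since $\Pi$ is a polynomial, $Q$ is smooth and supported in the open unit ball. By Poisson summation, the covariance of $u^j$ is the periodisation of $2^{-2\alpha j}Q(2^j\cdot)$. This gives \eqref{eq:cov} and, as the layers are Gaussian, also (S).

Gaussianity further gives $\E|D^nu^j(x)|^p\le C_{n,p}2^{(n-\alpha)jp}$ for all $n$ and $p$. For $p>d$, Sobolev's inequality on cubes of side $2^{-j}$ yields $\E\|D^nu^j\|_\infty^p\le C'_{n,p}2^{dj}2^{(n-\alpha)jp}$. Taking $p$ large proves \eqref{eq:moments} for every $N$.

Finally, $\Sigma(v)=|v|^{-1}\int_{v^\perp}\widehat Q$. The function $\widehat\psi$ is radial, analytic and non-zero, so $\tr\widehat Q(\xi)>0$ for $\xi\ne0$. Since $d\ge2$, it follows that $\tr\Sigma(v)>0$.
\end{proof}

For Kolmogorov's exponent $\alpha=1/3$, trajectories leaving a point of $\cO$ thus separate by at most $Mt^{3-\delta}$. The exponent given by \cite[Theorem 1.7]{CHR} is $2$, and the deterministic exponent is $3/2$.

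\subsection{Refreshed shear flows}

Let $d\ge2$, let $\xi^j_k$ be independent standard Gaussian variables, and put
\[
u^j(t,x)=2^{-\alpha j}\,\xi^j_{\lfloor t/\tau_j\rfloor}\cos(2\pi2^jx_2)\,e_1\,.
\]
These layers satisfy Assumption \ref{asm} with (R), for every $N$. The flow is
\[
\Phi_{0,t}(x)=x+\sum_{j\ge0}a_j(t)\cos(2\pi2^jx_2)\,e_1\,,\qquad a_j(t)=2^{-\alpha j}\int_0^t\xi^j_{\lfloor r/\tau_j\rfloor}\dd r\,.
\]
For fixed $t>0$, the variables $2^{hj}a_j(t)$ are independent centred Gaussians whose variances tend to $t$. They are almost surely unbounded. The Fourier coefficients of a $C^\gamma$ function are $O(|k|^{-\gamma})$, so $\Phi_{0,t}$ is not of class $C^\gamma$ for any $\gamma\ge h$. Thus Theorem \ref{thm:regularity}(a) is optimal, and fails at the endpoint.

\section{Comparison with earlier approaches}\label{sec:previous}

The class of fields, the threshold $h=1$ and the two questions answered here come from \cite{CHR}. So do two ideas that we use: sweeping turns finite range in space into finite range in time, and the resulting cancellations can be exploited by Young integration. That paper estimates the average of the field along one of its own solution curves, and then applies stability results from the nonlinear Young theory of \cite{CG,GG}. Its Lipschitz theorem needs only a moment of order $p>d/(\alpha-1/2)$, whereas we assume moments of all orders.

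Lemma \ref{lem:transfer} is a dyadic argument of the kind used by Davie \cite{Davie}, or equivalently a sewing argument \cite{Gubinelli} at the critical exponent. The comparison of an arbitrary solution with a regular flow appears in Shaposhnikov's proof of Davie's theorem \cite{Shaposhnikov}. The division into a probabilistic estimate on a driving signal and a pathwise estimate on the flow is familiar from homogenisation by rough paths \cite{KM,BC}.

The sharp exponents come from two features of Theorem \ref{thm:scales}. First, the continuity argument closes at the level of the Lipschitz bound \eqref{eq:i}, but its conclusion \eqref{eq:iv} covers derivatives of every order up to $N-1$. The higher derivatives of the flow can then be estimated one after another, with no loss. Second, the recursion \eqref{eq:recursion} retains the cancellations in layers whose flows are no longer controlled over the whole time interval. To see why this matters, take (S) and $t=2^{-(1-2\alpha)j}$. Bounding the layers finer than $2^{-j}$ by their supremum costs $t\,2^{-\alpha j}=t^{(1-\alpha)/(1-2\alpha)}$, which is the rate in \cite[Theorem 1.7]{CHR}. The recursion instead averages each finer layer over shorter intervals, at a total cost of about $2^{-j}=t^{1/(1-2\alpha)}$.

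\section{Concluding Remarks and Future Work}\label{sec:conclusion}

We have shown that the single exponent $h=\alpha+\beta/2$ governs the trajectories of multiscale finite range fields on both sides of the uniqueness threshold. Section \ref{sec:averaging} bounds the effect of the $j$-th layer by $2^{-hj}t^{1/2}$, up to an arbitrarily small loss in the exponent. Section \ref{sec:main} converts this into $C^\gamma$ regularity of the flow for all $\gamma<h$ when $h>1$, and into the separation exponent $1/(2-2h)$ when $h<1$. Section \ref{sec:examples} shows that the regularity exponent is exact for natural Gaussian models.

\paragraph{Open problems and future work.}
Our arguments do not address the following questions.
\begin{itemize}
\item For Gaussian fields, determine the exact modulus of continuity of the flow at the exponent $h$, including its logarithmic factor.
\item Determine the regularity of the flow when the layers have only $p$ moments. The condition in \cite[Theorem 1.2]{CHR} suggests the exponent $h-d/p$.
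\item In the sweeping regime, quantify how the $C^\gamma$ norm of the flow degenerates along trajectories that approach the zero set.
\end{itemize}

\appendix
\section{Appendix}\label{app}

\subsection{Young integrals and linear equations}

Let $\theta\in(1/2,1]$ and $t-s\le1$. For a bounded measurable $f$ on $[s,t]$, the definition of $[\,\cdot\,]_\theta$ gives
\begin{equation}\label{eq:interp}
[f]_\theta\le\|f\|_\infty\,,\qquad[f]_\theta\le[f]_{1/2}^{\,2-2\theta}\,\|f\|_\infty^{2\theta-1}\,.
\end{equation}
Young's inequality \cite{Young} states that, for $\theta$-H\"older $g$,
\[
\Big|\int_a^bf_r\,(g_r-g_a)\dd r\Big|\le C_\theta\,[f]_\theta\,\|g\|_\theta\,(b-a)^{2\theta}\,.
\]
Here $f$ may take values in linear maps acting on the values of $g$. Consequently,
\begin{equation}\label{eq:product}
[fg]_\theta\le[f]_\theta\,\big(\|g\|_\infty+C_\theta\,|t-s|^\theta\,\|g\|_\theta\big)\,.
\end{equation}

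\begin{lemma}\label{lem:linear}
Let $c_\theta=1/(2+2C_\theta)$. Let $G$ and $f$ be bounded and measurable on $[s,t]$, with $[G]_\theta|t-s|^\theta\le c_\theta$. Then every solution of $\dot z=Gz+f$ satisfies
\[
\|z\|_\theta\le2\,[G]_\theta\,|z_s|+2\,[f]_\theta\,.
\]
\end{lemma}

\begin{proof}
The solution is Lipschitz, so $\|z\|_\theta$ is finite, and $\|z\|_\infty\le|z_s|+|t-s|^\theta\|z\|_\theta$. By \eqref{eq:product},
\[
\|z\|_\theta\le[Gz]_\theta+[f]_\theta\le[G]_\theta|z_s|+(1+C_\theta)[G]_\theta|t-s|^\theta\|z\|_\theta+[f]_\theta\,.
\]
The middle term is at most $\|z\|_\theta/2$.
\end{proof}

\subsection{Processes of finite range}

\begin{lemma}\label{lem:moment}
Let $p\ge2$. Let $(F_r)_{r\in[s,t]}$ be a centred right-continuous process in a finite-dimensional space, with $\|F_r\|_{L^p}\le B$ for all $r$. Suppose that its restrictions to Borel sets of times at distance at least $\tau$ are independent. Then
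\[
\Big\|\int_s^tF_r\dd r\Big\|_{L^p}\le C\,B\,\sqrt{\tau\,(t-s)}\,,
\]
where $C$ depends only on $p$ and the space.
\end{lemma}

\begin{proof}
If $t-s\le\tau$, use Minkowski's inequality. Otherwise, cut $[s,t]$ into at most $2(t-s)/\tau$ consecutive blocks of length $\tau$, the last possibly shorter. Let $Y_k$ be the integral over the $k$-th block, so that $Y_k$ is centred and $\|Y_k\|_{L^p}\le B\tau$. Each $Y_k$ is independent of the family $(Y_l)_{l\le k-2}$. Hence the odd-numbered integrals are mutually independent, and so are the even-numbered ones. To each family, apply the Marcinkiewicz--Zygmund inequality in the form $\|\sum Y_k\|_{L^p}\le C(\sum\|Y_k\|_{L^p}^2)^{1/2}$.
\end{proof}

\end{document}
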